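\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}
\title[Missing digits sets and manifolds]{On the intersection of missing digits sets with non-degenerate manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset\R^n$ be a missing digits set, and let $M$ be a non-degenerate analytic manifold of codimension $c$. We prove that, for every base and every digit set,
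\[
\dim_P(M\cap K)\le\max\{0,\dim_HK-c\}.
\]
This answers a question of Yu (2023) and proves his dimension conjecture for packing and Hausdorff dimension. For box dimension we show that the conjecture is false. The bound is attained on hypersurfaces once finitely many digits of each point are left free. In every codimension it is the limiting dimension as the proportion of free digits tends to zero. We also prove the conjecture that $K\cdot K$ contains an interval whenever $K\subset[0,1]$ is a missing digits set of dimension greater than $1/2$.
\end{abstract}
\maketitle

\section{Introduction}
How many points of a given curved manifold can avoid prescribed digits? A typical translate of a manifold of codimension $c$ meets a self-similar set of dimension $d$ in dimension at most $\max\{0,d-c\}$, but this says nothing about any particular manifold. One expects curvature to make every manifold behave typically. For example, very few numbers $x$ should have $x$, $x^2$ and $x^3$ all in the middle-third Cantor set $C$.

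Let $b\ge2$ be an integer and $\A=\{0,\ldots,b-1\}^n$. The \emph{missing digits set} with non-empty digit set $D\subset\A$ is
\[
K=K_{b,D}=\Big\{\sum_{l\ge1}a_lb^{-l}:a_l\in D\Big\},\qquad d:=\dim_HK=\frac{\log\#D}{\log b}.
\]
Yu \cite[Question 1.5]{Yu} asked when such a set meets a non-degenerate manifold in infinitely many points. Jiang, Kong, Li and Wang \cite{JKLW} studied this for the unit circle and products of central Cantor sets, and found both finite and uncountable intersections. Further results on the circle are in \cite{JLX,LSW}.

Let $M\subset\R^n$ be a real analytic submanifold of codimension $c$, where $1\le c<n$. We call $M$ \emph{non-degenerate} (strongly non-degenerate in \cite{Yu}) if
\begin{equation}\label{nd}
\dim(M\cap L)\le\max\{0,\dim L-c\}\quad\text{for every affine subspace }L.
\end{equation}
Spheres are examples, and so are connected analytic curves lying in no affine hyperplane. The quantitative form of Yu's problem is the following, see \cite[Conjecture 1.6 and Question 1.10]{Yu}.

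\begin{question}\label{q1}
If $M$ is non-degenerate, is the dimension of $M\cap K$ at most $\max\{0,d-c\}$?
\end{question}

In the opposite direction, Yu recorded a positive answer to the next question as a folklore conjecture \cite[Conjecture 1.1]{Yu}.

\begin{question}\label{q2}
If $K\subset[0,1]$ is a missing digits set of dimension greater than $1/2$, does $K\cdot K=\{xy:x,y\in K\}$ contain an interval?
\end{question}

Yu answered both questions when the Fourier $\ell^1$-dimension of $K$ is large. For Question \ref{q2} it has to exceed $3/4$. For plane curves, the Hausdorff dimension bound in Question \ref{q1} can be derived from Shmerkin's theorem on irrational slices \cite{Sh19}, and Yu suggested that the methods of \cite{Sh19,Wu19} might reach curved hypersurfaces. Corso and Shmerkin \cite{CS} treated affine slices of any codimension for products of sets in independent bases.

In this paper we answer both questions for all bases and all digit sets. Since $M$ may pass through the holes of $K$, a lower bound requires some digits to be left free. As in \cite{Yu}, let
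\[
K^*=\bigcup_{s\ge0}b^{-s}(K+\Z^n)
\]
be the set of points whose digits eventually belong to $D$. For $\ep>0$, let $K^\ep$ be the set of points $z+\sum_{l\ge1}a_lb^{-l}$, with $z\in\Z^n$ and $a_l\in\A$, for which $\{l:a_l\notin D\}$ has upper density at most $\ep$. A similar relaxation for integers appears in \cite{BC}. Thus $K\subset K^*\subset K^\ep$. We write $\dim_P$ for packing dimension, and give the empty set dimension zero.

\begin{theorem}\label{main}
Let $K\subset\R^n$ be a missing digits set of dimension $d$, and let $M$ be a non-degenerate analytic manifold of codimension $c$.
\begin{enumerate}[{\rm(i)}]
\item We have $\dim_P(M\cap K^*)\le\max\{0,d-c\}$.
\item If $M$ is a hypersurface, then $\dim_H(M\cap K^*)=\max\{0,d-1\}$.
\item For every $c$, we have $\lim_{\ep\to0}\dim_H(M\cap K^\ep)=\max\{0,d-c\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[{\rm(a)}]
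\item By (i), the set $\{x:x,x^2,x^3\in C\}$ has dimension zero. By (ii), the points of the unit sphere in $\R^n$ whose coordinates have base $5$ digits eventually in $\{0,4\}$ form a set of dimension $\max\{0,n\log_52-1\}$. This is zero for the circle and positive for $n\ge3$. The lower bounds in \cite{Yu} are smaller than $d-c$ even when the $\ell^1$-dimension is large.

\item Part (i) uses \eqref{nd} only for translates of rational subspaces. So an unexpectedly large intersection with $K$ always comes with an unexpectedly large intersection with such a translate.

\item Conjecture 1.6 of \cite{Yu} is stated for covering numbers, and in that form it is false. Take $b=3$ and $D=\{(0,0),(1,0),(2,0),(0,1),(0,2)\}$. Then $K$ contains the segments $\{j3^{-l}\}\times[0,3^{-l}]$ for $0\le j<3^l$. Hence it contains the points $(j3^{-l},j^23^{-2l})$ of the parabola for $l\ge1$ and $0\le j\le3^{l/2}$. The intersection therefore has lower box dimension at least $1/2$, while $d-1=\log_35-1<0.47$. Nor does dimension zero imply finiteness, by \cite[Theorem 1.3]{JKLW}.
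\end{enumerate}
\end{remark}

Our second result concerns the set $K$ itself, with no free digits.

\begin{theorem}\label{interval}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item If $K\subset[0,1]$ is a missing digits set with $\dim_HK>1/2$, then $K\cdot K$ is the closure of its interior.
\item If $K\subset[0,1]^2$ is a missing digits set with $\dim_HK>1$, then for every $p\in\R^2$ the set $\{|x-p|:x\in K\}$ is the closure of its interior.
\end{enumerate}
\end{theorem}

\begin{remark}
Below these thresholds the sets have Lebesgue measure zero, so the constants $1/2$ and $1$ are optimal. No thickness is assumed.
\end{remark}

The proofs draw on several earlier ideas. The principle that a lack of entropy growth under convolution forces saturation along a line is due to Hochman \cite{H14,H15}. Its use for slices comes from \cite{Sh19,CS}. We prove the form we need directly, without a separation condition. In Section \ref{sec:hyp}, the comparison of two nearby directions is inspired by Wu \cite{Wu25} and Dolgopyat \cite{Do}, and the count of parameters by the Erd\H{o}s--Kahane argument. The splitting of digits follows \cite{Sh14}. The passage from linear to nonlinear maps is the recurrence argument of Moreira and Yoccoz \cite{MY}.

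From now on logarithms and entropies are in base $b$, and $s^+=\max\{s,0\}$. We write $H$ for Shannon entropy and $I$ for mutual information. For a word $w=a_1\ldots a_l\in\A^l$, put $x_w=\sum a_ib^{-i}$, and let $w|i$ be its prefix of length $i$.

Section \ref{sec:entropy} contains the entropy estimate. We deduce the upper bounds in Section \ref{sec:upper}, and the lower bound for $K^\ep$ in Section \ref{sec:lower}. Section \ref{sec:hyp} deals with hypersurfaces and completes the proofs of both theorems. Section \ref{sec:q} states what we leave open.

\section{Random points on a plane}\label{sec:entropy}

Fix a proper linear subspace $V\subset\R^n$. Let $\pi$ be the orthogonal projection onto $V^\perp$, in which we fix orthonormal coordinates. For $y\in V^\perp$ and $u\in\Z$, write $[y]_u=\lfloor b^uy\rfloor$, taken coordinatewise. Implied constants in this section depend only on $b$ and $n$.

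For $B\ge1$, a \emph{$B$-test function} is a $B$-Lipschitz function $g:V^\perp\to[0,B]$ whose average on every segment of length $1$ is at least $1$. It will be essential that the lower bounds below do not depend on $B$.

Let $U,Z$ be random vectors in $V^\perp$ taking finitely many values. Let $\xi,\zeta$ be uniform on the unit cube, independent of each other and of $(U,Z)$. Put $\tilde U=U+\xi$ and $\tilde Z=Z+\zeta$. Entropies involving $\tilde U$ or $\tilde Z$ are always conditioned on $(\xi,\zeta)$.

\begin{lemma}\label{onescale}
For every $\alpha>0$ there is $c_0>0$ with the following property. For every $B\ge1$ there are integers $L\ge k\ge1$, depending only on $\alpha,B,b,n$, such that if $u\ge L$ and
\begin{gather}
I\big(Z;[\tilde U]_{u+L}\,\big|\,[\tilde U]_{u-L}\big)+I\big(Z;[\tilde U+\tilde Z]_{u+L}\,\big|\,[\tilde U+\tilde Z]_{u-L}\big)\le b^{-2L},\label{info}\\
H\big([\tilde Z]_{u+1}\,\big|\,[\tilde Z]_u,U\big)\ge\alpha,\label{spread}
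\end{gather}
then $\E\, g(b^{u-k}U)\ge c_0$ for every $B$-test function $g$.
\end{lemma}

\begin{proof}
Multiply all vectors by $b^u$, so that $u=0$ and $\xi,\zeta$ are uniform modulo $b^L$. Write $\tilde Z=J+F$ with $J=[\tilde Z]_0$, and put
\begin{gather*}
R(y)=([y]_{-L},[y+J]_{-L}),\\
G=(\xi,\zeta,J,R(\tilde U)),\qquad G'=(\xi,\zeta,J,R(\tilde U+F)).
\end{gather*}
Since $\xi$ is independent of $(U,J)$, we have $\PP(G\ne G')=O(b^{-L})$. Conditioning on a function of one of the two variables cannot increase their mutual information. So \eqref{info} gives
\[
I(Z;[\tilde U]_L\mid G)+I(Z;[\tilde U+F]_L\mid G')\le b^{-2L}.
\]

Let $\nu_G$ be the law of $\tilde U$ given $G$, and let $\nu'_{G'}$ be the law of $\tilde U+F$ given $G'$. Define $\nu'$ arbitrarily at values which $G'$ does not take. Write $\tau_z$ for translation by $z$. Let $\|\nu\|$ be the supremum of $\int f\,d\nu$ over all $1$-Lipschitz $f$ with $|f|\le1$; this norm is translation invariant. For any measurable family of such functions, Pinsker's inequality gives
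\begin{align*}
\E f_{G,Z}(\tilde U+F)&=\E\int f_{G,Z}\,d(\tau_F\nu_G)+O(b^{-L}),\\
\E f_{G',Z}(\tilde U+F)&=\E\int f_{G',Z}\,d\nu'_{G'}+O(b^{-L}).
\end{align*}
We may replace $G'$ by $G$ in the second line. Optimizing over the family yields $\E\|\tau_F\nu_G-\nu'_G\|=O(b^{-L})$. Let $F'$ be a conditionally independent copy of $F$ given $G$, and put $z=F-F'$. Then
\begin{equation}\label{inv}
\E\|\tau_z\nu_G-\nu_G\|=O(b^{-L}).
\end{equation}

As $G$ is a function of $(\xi,\zeta,J,U)$, condition \eqref{spread} gives $H([F]_1\mid G)\ge\alpha$. Hence $\PP([F]_1\ne[F']_1)\ge c_1$ for some $c_1=c_1(\alpha)>0$. The vector $F$ is uniform on the unit cube. So it lies within $c_2:=c_1/(4nb)$ of a face of the grid of mesh $1/b$ with probability at most $c_1/2$. Thus $\PP(|z|\ge c_2)\ge c_1/2$.

Choose $k$ with $b^k\ge10nB$, and put $g_1(y)=g(b^{-k}(y-\xi))$. Suppose $|z|\ge c_2$, and let $N=\lceil b^k/|z|\rceil$, so that $b^k\le N|z|\le2b^k$. Comparison with an integral shows that
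\[
\frac1N\sum_{i=0}^{N-1}g_1(y+iz)\ge\frac12-\frac1{10}\quad\text{for all }y.
\]
By telescoping, $\int g_1\,d\nu_G\ge2/5-NB\|\tau_z\nu_G-\nu_G\|$. Since $g_1\ge0$, it follows from \eqref{inv} that
\[
\E\, g(b^{-k}U)=\E\int g_1\,d\nu_G\ge c_1/5-O(Bb^{k-L}/c_2).
\]
This is at least $c_0=c_1/10$ when $L$ is large.
\end{proof}

The next lemma takes the place of a separation condition.

\begin{lemma}\label{windows}
For $j\ge1$, the set
\[
\Sigma_j=\{-\log|\pi z|:z\in\Z^n,\ |z|_\infty<b^j,\ \pi z\ne0\}
\]
is covered by $n$ intervals of length $O(j)$.
\end{lemma}

\begin{proof}
Among the integer vectors with $|z|_\infty<b^j$, choose $z_1,\ldots,z_n$ successively, so that $z_i$ minimizes $|\pi z|$ outside the span of its predecessors. Given such a vector $z\ne0$, let $i$ be least with $z\in\operatorname{span}(z_1,\ldots,z_i)$. By Cramer's rule the coefficients of $z$ have modulus at most $n!\,b^{nj}$. Therefore $|\pi z_i|\le|\pi z|\le n\cdot n!\,b^{nj}|\pi z_i|$.
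\end{proof}

Now let $T\ge1$ and $y\in V^\perp$, and let $X$ be a bounded random vector in $\R^n$ with $|\pi X-y|\le b^{-2T}$. Define
\begin{equation}\label{path}
z_t=\lfloor b^tX\rfloor,\qquad w_{t,j}=z_{t+j}-b^jz_t,\qquad Y_t=b^ty-\pi z_t.
\end{equation}
Thus $w_{t,j}$ records the digits of $X$ in positions $t+1,\ldots,t+j$, and $Y_t$ is the position of the plane $y+V$ relative to the cube of level $t$ containing $X$. We have
\begin{equation}\label{rec}
b^jY_t=\pi w_{t,j}+Y_{t+j},\qquad |Y_t|\le n+1\quad(0\le t\le2T).
\end{equation}
We write $\avg$ for the average over $0\le t<T$.

\begin{proposition}\label{key}
For every $\alpha>0$ there are $A,c_3>0$, depending only on $\alpha,b,n$, such that the following holds for every $B\ge1$ and every integer $\Lambda\ge\Lambda_0(\alpha,B)$. Let $j_1,\ldots,j_{\Lambda+1}$ and $\rho_1,\ldots,\rho_\Lambda$ be positive integers with
\[
j_1\ge\Lambda,\qquad j_a\mid j_{a+1},\qquad j_{a+1}\ge\Lambda(\rho_a+j_a),\qquad T\ge\Lambda j_{\Lambda+1}.
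\]
Let $W_a$ be the span of the $z\in\Z^n$ with $|z|_\infty<b^{j_a}$ and $|\pi z|\le b^{-\rho_a}$. Suppose that the random cosets $w_{t,j_a}+W_a$ satisfy
\begin{equation}\label{hyp}
\avg H(w_{t,j_a}+W_a\mid z_t)\ge\alpha j_a\qquad(1\le a\le\Lambda).
\end{equation}
Then there are $a\le\Lambda$ and a set $\U$ of at most $Aj_a$ integers in $[0,\rho_a+2j_a]$ such that, for all $B$-test functions $g_u$,
\[
\avg\sum_{u\in\U}\E\, g_u(b^uY_t)\ge c_3j_a.
\]
\end{proposition}

\begin{proof}
Put $h_j=\avg H(w_{t,j})$ and $f_j=\avg H(w_{t,j}\mid[Y_t]_j)$. The numbers $(h_j+f_j)/j$ lie in $[0,2n]$. So for some $a\le\Lambda$, writing $j=j_a$ and $j'=j_{a+1}$, we have
\begin{equation}\label{pigeon}
(h_j+f_j)/j-(h_{j'}+f_{j'})/j'\le2n/\Lambda.
\end{equation}
Put $R=\rho_a+j$. We will apply Lemma \ref{onescale} to $U=b^jY_t$ and $Z=-\pi w_{t,j}$, for which $U+Z=Y_{t+j}$. We use it with $\alpha/(4A)$ in place of $\alpha$, where $A=A(b,n)$ is specified below. Let $k,L$ be the resulting integers.

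First we verify \eqref{info} at most scales. Split $w_{t,j'}$ into the blocks $w_{t+ij,j}$, and consider a block with $(i+1)j+R\le j'$. By \eqref{rec}, the later blocks determine $[Y_{t+(i+1)j}]_R$ up to $O(1)$ possibilities. Likewise the earlier blocks and $[Y_t]_{j'}$ determine $[Y_{t+ij}]_{j+R}$ up to $O(1)$ possibilities. The remaining blocks have total entropy $O(R)$. Apply the chain rule backwards for $h_{j'}$ and forwards for $f_{j'}$. Shifting $t$ by $ij$ changes the average of a block entropy by $O(jj'/T)$. We obtain
\begin{align*}
jh_{j'}/j'&\le\avg H(w_{t,j}\mid[Y_{t+j}]_R)+O(j/\Lambda),\\
jf_{j'}/j'&\le\avg H(w_{t,j}\mid[Y_t]_{j+R})+O(j/\Lambda).
\end{align*}
Together with \eqref{pigeon}, this gives
\[
\avg\Big(I(Z;[U]_R\mid[U]_0)+I(Z;[U+Z]_R\mid[U+Z]_0)\Big)=O(j/\Lambda).
\]
Translating the grids changes the left side by $O(1)$. So, by the chain rule, the left side of \eqref{info}, summed over $L\le u<R-L$, has average $O(Lj/\Lambda)$. Hence \eqref{info} fails for at most $O(Lb^{2L}jT/\Lambda)$ of these pairs $(t,u)$.

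Next we turn to \eqref{spread}. Take $\Lambda$ large compared with $L$. Two values of $w_{t,j}$ in different cosets of $W_a$ have projections more than $b^{-\rho_a}$ apart. So $[\tilde Z]_{R-L}$ determines the coset. Given $z_t$, the vector $U$ is known and $Z$ lies in a ball of radius $n+1$. Therefore \eqref{hyp} implies
\begin{equation}\label{total}
\avg\sum_{L\le u<R-L}H([\tilde Z]_{u+1}\mid[\tilde Z]_u,U)\ge\alpha j-O(L).
\end{equation}
Let $\U_0$ consist of the integers in $[L,R-L)$ within $3nj$ of $\Sigma_j$. By Lemma \ref{windows}, $\#\U_0\le Aj$ for some $A=A(b,n)$.

Consider two distinct possible values of $Z$, and $u\notin\U_0$ in the range of summation. Either their distance exceeds $b^{3nj-u}$, and level $u$ already separates them, or it is less than $b^{-3nj-u}$. The translated grids are nested. So the probability over $\zeta$ that level $u+1$ separates them, for some $u$ of the second kind, is $O(b^{-3nj})$. There are at most $b^{2nj}$ pairs of values, and the sum in \eqref{total} is at most $nj$ for every $\zeta$. Thus the terms with $u\notin\U_0$ contribute $O(1)$.

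For large $\Lambda$ the terms with $u\in\U_0$ therefore contribute at least $\alpha j/2$. Each is at most $n$. So at least $\alpha jT/(4n)$ pairs $(t,u)$ with $u\in\U_0$ give a term of size at least $\alpha/(4A)$. For large $\Lambda$, half of these pairs also satisfy \eqref{info}. Lemma \ref{onescale} now gives the result with $\U=\U_0+j-k$.
\end{proof}

\section{Intersection with a manifold: the upper bound}\label{sec:upper}

To treat $K^*$ and $K^\ep$ together, we give the digits weights $\omega:\A\to[0,1]$, not all zero. The weight of a word is the product of the weights of its letters. Put $d_\omega=\log\sum_a\omega(a)$, so that $d_\omega=d$ when $\omega=1_D$. For a subspace $V$, with $\pi$ the projection onto $V^\perp$, define
\[
N_l(V)=\max_y\sum\big\{\omega(w):w\in\A^l,\ |\pi x_w-y|\le b^{-l}\big\}.
\]
We have $N_{k+l}\le CN_kN_l$, so the limit $\sigma(V)=\lim_l l^{-1}\log N_l(V)$ exists. Here and below, $C$ denotes a constant independent of the scales.

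\begin{lemma}\label{perturb}
For every $V$ and $\ep>0$ there are $\delta,C>0$ with the following property. If $f:[0,1]^n\to V^\perp$ and $f-\pi$ is $\delta$-Lipschitz, then for all $l$ and $y$ the words $w\in\A^l$ with $|f(x_w)-y|\le b^{-l}$ have total weight at most $Cb^{(\sigma(V)+\ep)l}$.
\end{lemma}

\begin{proof}
Take $k$ large and $\delta=b^{-k}$. Every prefix of such a word satisfies $|f(x_{w|i})-y|=O(b^{-i})$. Given $w|i$, the block $a$ of the next $k$ letters therefore has $\pi x_a$ in a prescribed ball of radius $O(b^{-k})$. These blocks have total weight $O(N_k(V))\le b^{(\sigma(V)+\ep)k}$. Now iterate.
\end{proof}

Call $V$ \emph{$c$-transverse} if $\dim(V\cap W)\le(\dim W-c)^+$ for every rational subspace $W$.

\begin{proposition}\label{slice}
If $V_0$ is $c$-transverse, then $\sigma(V_0)\le(d_\omega-c)^+$.
\end{proposition}

\begin{proof}
Suppose not. Choose $V\supset V_0$ of maximal dimension subject to
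\[
\sigma:=\sigma(V)\ge\sigma(V_0)+r,\qquad r=\dim V-\dim V_0.
\]
Let $W$ be the span of $V\cap\Z^n$. Then $\dim W\le r+\dim(V_0\cap W)\le r+(\dim W-c)^+$. So $\dim W\le r$ or $c\le r$, and in both cases
\[
2\alpha:=\sigma-\min\{d_\omega,\dim W\}>0.
\]
In particular $V\ne\R^n$, since $\sigma(\R^n)=d_\omega$. By maximality, $\sigma(V+\R e)<\sigma+1$ for every unit vector $e\in V^\perp$. Lemma \ref{perturb}, applied to linear maps, and compactness give $\Delta>0$ such that
\begin{equation}\label{gap}
N_l(V+\R e)\le Cb^{(\sigma+1-\Delta)l}\quad\text{for all $l$ and $e$}.
\end{equation}

We now construct test functions. For $y\in V^\perp$, put
\[
\phi(y)=(1+|y|^2)^{-\dim V^\perp},\qquad S_l(y)=\sum_{w\in\A^l}\omega(w)\,\phi\big(b^l(y-\pi x_w)\big).
\]
Then $\log S_l$ is $Cb^l$-Lipschitz, and
\begin{equation}\label{srec}
S_{u+k}(y)=\sum_{w\in\A^u}\omega(w)\,S_k\big(b^u(y-\pi x_w)\big).
\end{equation}
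For each $k$ the ratio $S_k/\phi$ is bounded away from zero. Moreover,
\begin{equation}\label{sbound}
S_k(y)\le CN_k(V)\phi(y),\qquad\int_0^1S_k(y+se)\,ds\le Cb^{-k}N_k(V+\R e)\phi(y).
\end{equation}
For $|y|\le4n$, these follow by grouping the words according to their projections, after integrating $\phi$ along $e$ in the second case. For $|y|>4n$, each value of $\phi$ that occurs is at most $Cb^{-2k\dim V^\perp}\phi(y)$, while the total weight of the words is at most $Cb^{k\dim V^\perp}N_k(V)$.

Let $A,c_3$ be given by Proposition \ref{key} for $\alpha$, and fix $0<\ep<c_3\Delta/(2A)$. For a large fixed $k$, define
\[
g_u(y)=\frac2\Delta\Big(\sigma+\ep-\frac1k\log\frac{S_{u+k}(b^{-u}y)}{S_u(b^{-u}y)}\Big).
\]
By \eqref{srec} and \eqref{sbound}, $g_u\ge0$. The denominator varies by a bounded factor on a unit segment. So \eqref{gap}--\eqref{sbound} and Jensen's inequality show that the average of $g_u$ on such a segment is at least $2-O(1/k)\ge1$. Thus the $g_u$ are $B$-test functions, with $B$ independent of $u$.

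Fix a large $\Lambda$ and integers $j_a,\rho_a$ as in Proposition \ref{key}, taking each $\rho_a$ so large that $W_a\subset W$. Let $T\to\infty$. Choose $y$ realizing $N_{2T}(V)$, and select one of the corresponding words $w$ with probability proportional to $\omega(w)$. Put $X=x_w$, use the notation \eqref{path}, and let $\Theta_t=H(z_t)+\E\log\omega(w|t)$. Then $\Theta_{2T}=\log N_{2T}(V)$.

Recall Gibbs' inequality: $H(a)+\E\log m_a\le\log\sum_am_a$ for any random index $a$ and any numbers $m_a\ge0$. It gives $\Theta_{2T}-\Theta_T\le\log N_T(V)+O(1)$, so $\Theta_T\ge\sigma T-o(T)$. The increments of $\Theta_t$ are bounded. Hence for each fixed $j$,
\begin{equation}\label{rate}
\avg(\Theta_{t+j}-\Theta_t)\ge\sigma j-o(1).
\end{equation}
The blocks of length $j$ in one coset of $W_a$ have total weight at most $Cb^{j\min\{d_\omega,\dim W\}}$. So Gibbs' inequality and \eqref{rate} give
\[
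\avg H(w_{t,j_a}+W_a\mid z_t)\ge2\alpha j_a-O(1)\ge\alpha j_a.
\]
By Proposition \ref{key} there is an integer $u$, bounded independently of $T$, with $\avg\E\, g_u(b^uY_t)\ge c_3/A$.

On the other hand, apply Gibbs' inequality to \eqref{srec}, with $u$ and $k$ exchanged and conditionally on $z_t$. This gives
\[
\E\log S_{u+k}(Y_t)\ge\Theta_{t+k}-\Theta_t+\E\log S_u(Y_{t+k}).
\]
Since $\log S_u(Y_t)$ is bounded, averaging and using \eqref{rate} yields
\[
\avg\E\log\frac{S_{u+k}(Y_t)}{S_u(Y_t)}\ge\sigma k-o(1).
\]
Thus $\avg\E\, g_u(b^uY_t)\le2\ep/\Delta+o(1)$, contrary to the choice of $\ep$.
\end{proof}

\begin{proposition}\label{upper}
Suppose that $M$ satisfies \eqref{nd} for all translates of rational subspaces. Then $\lim_{\ep\to0}\dim_P(M\cap K^\ep)\le(d-c)^+$.
\end{proposition}

\begin{proof}
Fix $\beta>0$. Let $\omega=1$ on $D$ and $\omega=b^{-\beta}$ elsewhere. We show by induction on $\dim N$ that every analytic submanifold $N\subset M$ satisfies
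\begin{equation}\label{ind}
\dim_P(N\cap K^\ep)\le s:=(d_\omega-c)^++\ep+2\beta\ep.
\end{equation}
Letting $\ep\to0$ and then $\beta\to\infty$ proves the proposition. The case $\dim N=0$ is trivial. Packing dimension is countably stable, so we may assume that $N$ is a connected coordinate patch.

Suppose that $V=T_xN$ is $c$-transverse. Near $x$, the manifold $N$ is the zero set of a map $f$ with $Df(x)=\pi$. So Lemma \ref{perturb} applies, after rescaling, on each small $b$-adic cube near $x$. Each point of $K^\ep$ has an expansion whose prefixes of length $l$, counted from the level of such a cube, have weight at least $b^{-2\beta\ep l}$ for all $l$ beyond some $l_0$. By Lemma \ref{perturb} and Proposition \ref{slice}, at most $Cb^{sl}$ words of this weight have cubes meeting $N$. For fixed $l_0$ we thus get a set of upper box dimension at most $s$. Hence \eqref{ind} holds near every point with $c$-transverse tangent space.

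It remains to treat the other points. Fix a rational subspace $W$, and consider the projection $N\to\R^n/W$. At a point $x$ where its rank is maximal, the constant rank theorem shows that $N\cap(x+W)$ is locally a manifold of dimension $\dim(T_xN\cap W)$. By \eqref{nd}, this dimension is at most $(\dim W-c)^+$. The points where the rank is not maximal are zeros of a non-zero analytic function $h$. Each zero has finite order, so it lies on one of the analytic submanifolds $\{\partial^\gamma h=0,\ \nabla\partial^\gamma h\ne0\}$, which have dimension $\dim N-1$. There are countably many $W$ and multi-indices $\gamma$. The induction hypothesis completes the proof.
\end{proof}

\section{Intersection with a manifold: the lower bound}\label{sec:lower}

In this section $d>c$ and $m=n-c$. Call a subspace $V$ of codimension $c$ \emph{Diophantine} if there is $\kappa>0$ such that
\[
|\pi z_1\wedge\cdots\wedge\pi z_c|\ge R^{-\kappa}
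\]
for all $R\ge2$ and all linearly independent $z_1,\ldots,z_c\in\Z^n$ with $|z_i|_\infty\le R$. Such a subspace meets every rational subspace of dimension $c$ trivially, so it is $c$-transverse.

\begin{lemma}\label{dioph}
A non-degenerate analytic manifold has a Diophantine tangent space.
\end{lemma}

\begin{proof}
Let $\gamma$ be an analytic local parametrization. For an orthonormal system $e_1,\ldots,e_c$, consider the function $\det(\partial_1\gamma,\ldots,\partial_m\gamma,e_1,\ldots,e_c)$. It is not identically zero. Otherwise, by the constant rank theorem, a translate of the span of the $e_i$ would meet $M$ in a curve, contrary to \eqref{nd}.

These functions form a compact subset of a finite-dimensional space of analytic functions. By \cite[Proposition 3.4]{KM}, there are a ball $O$ and $C,\theta>0$ such that every non-zero $f$ in this space satisfies
\[
\Leb\{v\in O:|f(v)|<\delta\sup\nolimits_O|f|\}\le C\delta^\theta\qquad(\delta>0).
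\]
There are $O(R^{nc})$ systems $z_1,\ldots,z_c$ of size at most $R$, and each has $|z_1\wedge\cdots\wedge z_c|\ge1$. The Borel--Cantelli lemma shows that the tangent space at $\gamma(v)$ is Diophantine for almost every $v\in O$.
\end{proof}

Fix a Diophantine subspace $V$ with an orthonormal basis. Let $Q\subset V$ be the unit cube centred at $0$, and let $\Gamma_l$ be the set of centres of its $b^{ml}$ subcubes of side $b^{-l}$. Let $\psi\ge0$ be a $\Z^n$-periodic Lipschitz function vanishing on $K$. It charges a cost for leaving $K$. Define
\[
\Psi_l(x)=\sum_{i=0}^{l-1}\psi(b^ix),\qquad Z_l(x)=b^{ml}\int_Qb^{-\Psi_l(x+v)}\,dv,\qquad F_l=\log Z_l.
\]
Both $\Psi_l$ and $F_l$ are periodic, $Cb^l$-Lipschitz and of size $O(l)$. Subdividing $Q$, we get
\begin{equation}\label{zrec}
Z_{u+k}(x)\asymp\sum_{v\in\Gamma_u}b^{-\Psi_u(x_0+v)}Z_k(b^u(x+v))\quad\text{if }|x-x_0|\le nb^{-u}.
\end{equation}

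Extend the basis of $V$ to an orthonormal basis of a subspace $V'$. Let $Q'$ be the centred unit cube spanned by the new vectors, and put
\[
\Phi_l^{V'}(x)=\int_{Q'}F_l(x+\xi)\,d\xi,\qquad\Phi_l^V=F_l.
\]
Apply Jensen's inequality to \eqref{zrec}, and average over each subcube of $Q'$ of side $b^{-u}$, keeping $x_0$ fixed on that subcube. This gives
\begin{equation}\label{super}
\Phi^{V'}_{u+k}(x)-\Phi^{V'}_u(x)\ge\inf\Phi^{V'}_k-C.
\end{equation}
In the same way, for each unit vector $e\perp V'$,
\begin{equation}\label{superseg}
\int_{-1/2}^{1/2}(\Phi^{V'}_{u+k}-\Phi^{V'}_u)(x+sb^{-u}e)\,ds\ge\inf\Phi_k^{V'+\R e}-C.
\end{equation}
By \eqref{super}, the limit $q(V')=\lim_l l^{-1}\inf\Phi_l^{V'}$ exists. Clearly $q(V')\ge q(V)$. The number $q(V)$ describes the worst plane parallel to $V$, while $q(\R^n)$ describes typical planes.

\begin{lemma}\label{typical}
We have $q(\R^n)\ge d-c$.
\end{lemma}

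\begin{proof}
On the set $K_l=\Z^n+\bigcup_{w\in D^l}(x_w+b^{-l}[0,1]^n)$ we have $\Psi_l=O(1)$. Hence $Z_l(x)\ge C^{-1}\#\{v\in\Gamma_l:x+v\in K_l\}$. For uniform $x\in[0,1]^n$ this cardinality has mean $b^{(d-c)l}$. By Proposition \ref{slice} it never exceeds $b^{(d-c)l+o(l)}$. So $F_l\ge(d-c)l-O(1)$ with probability at least $b^{-o(l)}$.

Regard the first $l$ digits of $x$ and the remaining tail as $l+1$ independent variables. Changing one of them changes every $\Psi_l(x+v)$, and hence $F_l(x)$, by $O(1)$. The bounded differences inequality \cite{McD} gives
\[
\PP(|F_l-\E F_l|\ge\ep l)\le2\exp(-\ep^2l/C).
\]
Thus $\E F_l\ge(d-c)l-o(l)$, and $F_l\ge(d-c)l-o(l)$ outside a set of measure $o(1)$.

Finally, for $v\in\frac12Q$ we have $v+b^{-1}Q\subset Q$, so $F_{l+1}(x+\xi)\ge F_l(b(x+\xi+v))-C$. Let $\xi\in Q'$ and $v\in\frac12Q$ be uniform. Then $b(x+\xi+v)$ has bounded density modulo $\Z^n$, uniformly in $x$. Averaging gives the lemma.
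\end{proof}

\begin{lemma}\label{worst}
If $q(V)>0$, then $q(V)\ge d-c$.
\end{lemma}

\begin{proof}
Put $q=q(V)$, and take an extension $V'$ of maximal dimension with $q(V')=q$. By Lemma \ref{typical} it suffices to show that $V'=\R^n$. Suppose that $r=\dim V'-\dim V<c$. In this proof $\Phi_l=\Phi_l^{V'}$, the map $\pi$ is the projection onto $V'^\perp$, and Section \ref{sec:entropy} is applied to $V'$.

For each unit vector $e\perp V'$ we have $q(V'+\R e)>q$. This is witnessed at a single large scale, and the witness persists for nearby $e$. So \eqref{super} and compactness give $\Delta>0$ with $\inf\Phi_k^{V'+\R e}\ge(q+\Delta)k-C$ for all $e$ and $k$.

Fix an integer $A_1>n+\kappa$. Let $c_3$ be given by Proposition \ref{key} for $\alpha=q/2$, and fix $0<\ep<c_3\Delta/(2A_1+4)$. By \eqref{super} and \eqref{superseg}, for a large fixed $k$ the functions
\[
g_u(y)=\frac2\Delta\Big(\frac1k(\Phi_{u+k}-\Phi_u)(b^{-u}y)-q+\ep\Big)
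\]
are $B$-test functions, with $B$ independent of $u$. Fix a large $\Lambda$, and put
\[
\rho_a=A_1j_a,\qquad j_{a+1}=\Lambda(A_1+1)j_a,\qquad T=\Lambda j_{\Lambda+1}.
\]
We let $j_1\to\infty$, so that every $j_a$ is a fixed multiple of $T$. For large $j_1$ we have
\begin{equation}\label{dimW}
\dim W_a\le r.
\end{equation}
Indeed, suppose that $r+1$ independent integer vectors of size less than $b^{j_a}$ lay within $b^{-\rho_a}$ of $V'$. Complete them by standard basis vectors to $c$ independent vectors. The projections of these to $V^\perp$ would have exterior product of size $O(b^{(n-A_1)j_a})$, contradicting the Diophantine condition.

Choose $x$ with $\Phi_{2T}(x)\le2qT+o(T)$. We construct a random point $X=x+\xi+v$, where $\xi$ is uniform on $\frac12Q'$ and $v$ is the limit of nested subcubes of $Q$. Start from a subcube of side $b^{-2}$ contained in $\frac12Q$, and put $l=\lfloor\sqrt T\rfloor$. From a cube of side $b^{-u}$, pass to its subcube of side $b^{-u-l}$ and centre $v'$ with probability proportional to $b^{-\Psi_l(b^u(x+\xi+v'))}$. Each normalizing sum is comparable to a value of $Z_l$, so it is at least $b^{ql-o(l)}$.

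Use the notation \eqref{path} with $y=\pi x$. A value of $z_t$ confines $\xi$ to a set of measure $O(b^{-rt})$, and $v$ to $O(1)$ subcubes of side $b^{-t}$. Multiplying the transition probabilities, we get
\begin{equation}\label{dom}
\PP(z_t=z)\le b^{-\Psi_t(b^{-t}z)-(q+r)t+o(T)}\qquad(0\le t\le2T).
\end{equation}
In particular $H(z_T)\ge(q+r)T-o(T)$, and so
\[
\avg H(w_{t,j_a}\mid z_t)\ge\frac{j_a}T\big(H(z_T)-H(z_{j_a})\big)\ge\big(q+r-o(1)-O(1/\Lambda)\big)j_a.
\]
By \eqref{dimW}, a coset of $W_a$ contains $O(b^{rj_a})$ values of $w_{t,j_a}$. Hence \eqref{hyp} holds. Proposition \ref{key} gives $j=j_a$ such that, with $R=(A_1+2)j\le T$,
\begin{equation}\label{gain}
\avg\sum_{u=0}^R\E\, g_u(b^uY_t)\ge c_3j.
\end{equation}

We claim that, uniformly for $t_0\le t<T$ with $t_0$ a constant,
\begin{equation}\label{stillbad}
\E\,\Phi_T(Y_t)\le qT+o(T).
\end{equation}
Let $\xi'$ be uniform on $Q'$ and independent of $X$. The point $b^{-t}(z_t+Y_t+\xi')$ lies on $x+V'$, within $O(b^{-t})$ of $X$. Write it as $x+\tilde\xi+\tilde v$, with $\tilde v\in V$ and $\tilde\xi\perp V$. Given $z_t$, the vector $\tilde v$ is fixed and $\tilde\xi$ is uniform on a cube of side $b^{-t}$. For $t\ge t_0$ this cube lies in $Q'$, and $\tilde v+b^{-t}Q\subset Q$. The products of these two cubes have bounded overlap as $z_t$ varies. Also, $\tilde\xi$ has bounded density, because $\xi$ does and $|\tilde\xi-\xi|=O(b^{-t})$.

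Fix $\delta>0$, and let $G$ be the set of $\xi''\in Q'$ with $F_{t+T}(x+\xi'')\le q(t+T)+\delta T$. By \eqref{super}, $\Phi_{t+T}(x)\le q(t+T)+o(T)$, whereas $F_{t+T}\ge q(t+T)-o(T)$ everywhere. So $Q'\setminus G$ has measure $o(1)$, and $\PP(\tilde\xi\notin G)=o(1)$. By \eqref{dom}, periodicity and bounded overlap,
\[
\E\big[1_G(\tilde\xi)Z_T(Y_t+\xi')\big]\le b^{-qt+o(T)}\int_GZ_{t+T}(x+\xi'')\,d\xi''\le b^{(q+\delta)T+o(T)}.
\]
By Markov's inequality, $F_T(Y_t+\xi')\le(q+2\delta)T$ with probability $1-o(1)$. Since $F_T\le nT$, this proves \eqref{stillbad}.

Now \eqref{stillbad} and \eqref{super} give $\E\,\Phi_R(Y_t)\le qR+o(T)$. The sum in \eqref{gain} telescopes, so its average is at most $2\ep R/\Delta+o(T)$. This contradicts the choice of $\ep$.
\end{proof}

\begin{proposition}\label{lower}
If $M$ is non-degenerate and $d>c$, then $\dim_H(M\cap K^\ep)\ge d-c$ for every $\ep>0$.
\end{proposition}

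\begin{proof}
First assume that $K\subset(0,1)^n$. Then every point whose first digit is outside $D$ has distance at least some $\delta_0>0$ from $K+\Z^n$. Let $V=T_{x_0}M$ be Diophantine, and take $\psi=\beta\operatorname{dist}(\cdot,K+\Z^n)$. As a function of $\beta\ge0$, the number $q(V)$ is Lipschitz, and it equals $m\ge d-c$ at $\beta=0$. By Lemma \ref{worst} it never lies in $(0,d-c)$. Hence $q(V)\ge d-c$ for every $\beta$.

Fix $\beta\ge2n/(\ep\delta_0)$, a number $0<s<d-c$, and a large $l$. The $v\in\Gamma_l$ with $\Psi_l(x+v)>nl$ contribute $O(1)$ to $Z_l(x)$. So for every $x$, at least $b^{sl}$ points $v\in\Gamma_l$ satisfy $\Psi_l(x+v)\le nl$.

Parametrize $M$ near $x_0$ by $\gamma(v)=x_0+v+\varphi(v)$, with $\|D\varphi\|\le b^{-l}$ on some cube $b^{-u_0}Q$. On any cube $v_0+b^{-u}Q$ inside it,
\[
b^u\gamma(v_0+b^{-u}v)=b^u\gamma(v_0)+v+O(b^{-l})\qquad(v\in Q).
\]
So this cube has $\lceil b^{sl}\rceil$ subcubes of side $b^{-u-l}$ on which $\Psi_l(b^u\gamma)\le nl+O(1)\le2nl$. Iteration gives a compact subset of $M$, of dimension at least $s$ by the mass distribution principle. Along each of its orbits the upper average of $\psi$ is at most $2n$. So the digits outside $D$ have upper density at most $2n/(\beta\delta_0)\le\ep$. Letting $s\to d-c$ settles this case.

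In general, pass to base $b^k$. Take as digits the blocks consisting of $k-2$ letters of $D$ followed by $(0,\ldots,0)$ and $(b-1,\ldots,b-1)$. The resulting set $K'$ lies in $(0,1)^n$ and has dimension $(1-2/k)d$. For large $k$ we have $(K')^{\ep/2}\subset K^\ep$. Apply the first case and let $k\to\infty$.
\end{proof}

\section{Intersection with a hypersurface}\label{sec:hyp}

In this section $d>1$. Since no digit may now be sacrificed, we need to control every scale, and we achieve this for most directions.

Call a linear functional $\pi$ on $\R^n$ \emph{stable} if for every $0<s<d-1$ there are $\delta>0$ and a non-empty open interval $J$ with the following property: if $f:[0,1]^n\to\R$, $f-\pi$ is $\delta$-Lipschitz and $r\in f(0)+J$, then $\dim_H(K\cap f^{-1}(r))\ge s$.

Fix linear functionals $\ell_0,\ell_1$ whose common kernel meets every two-dimensional rational subspace trivially, and put $\pi_t=\ell_0+t\ell_1$. The common kernel is $2$-transverse. For all but countably many $t_0$, the functional $\pi_{t_0}$ is injective on $\Z^n$, so its kernel is $1$-transverse. Fix such a $t_0$.

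By Proposition \ref{slice} and Lemma \ref{perturb}, for every $\ep>0$ there are $C$ and a bounded open interval $\mathcal I\ni t_0$ such that, for all $t\in\mathcal I$ and all intervals $J,J'$ of length $b^{-l}$,
\begin{align}
\#\{w\in D^l:\pi_tx_w\in J\}&\le Cb^{((d-1)^++\ep)l},\label{one}\\
\#\{w\in D^l:\pi_tx_w\in J,\ \ell_1x_w\in J'\}&\le Cb^{((d-2)^++\ep)l}.\label{two}
\end{align}
These two bounds hold for any digit set. With $\phi(z)=1/(1+z^2)$, define the smoothed count and its \emph{profile} by
\[
S_N(t,y)=\sum_{w\in D^N}\phi\big(b^N(y-\pi_tx_w)\big),\qquad p_{N,t,y}(z)=\frac{S_N(t,y+b^{-N}z)}{S_N(t,y)}.
\]
Profiles belong to the set $\mathcal P$ of positive functions $p$ such that $p(0)=1$, $\log p$ is $1$-Lipschitz, and $p(z)\le2(1+z^2)$. This set is compact in $L^2(e^{-|z|}dz)$, whose norm we denote by $\|\cdot\|$. Convergence in $\mathcal P$ is the same as locally uniform convergence. Put $T_zp=p(\cdot+z)/p(z)$; it depends continuously on $(z,p)$.

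\begin{lemma}\label{rigid}
For every $\rho>0$ there is $\delta\in(0,1]$ such that, for every $\delta'\in(0,\delta)$,
\[
\inf\{\|T_zp-p\|:p\in\mathcal P,\ \|p-1\|\ge\rho/2,\ \delta'\le|z|\le\delta\}>0.
\]
\end{lemma}

\begin{proof}
By compactness it is enough to exclude $T_zp=p$. This identity gives $p(jz)=p(z)^j$ for all $j\in\Z$. The polynomial bound forces $p(z)=1$, so $p$ has period $z$ and $|\log p|\le\delta$. For small $\delta$ this contradicts $\|p-1\|\ge\rho/2$.
\end{proof}

Let $B_N(t,\ep,\rho)$ be the set of $y$ with $S_N(t,y)\ge b^{(d-1-\ep)N}$ and $\|p_{N,t,y}-1\|\ge\rho$.

\begin{lemma}\label{fewbad}
For every $\tau>0$ there are $\ep>0$ and an open interval $\mathcal I\ni t_0$ such that, for every $\rho>0$, all large $N$, and every $b^{-N}$-separated set $\mathcal T\subset\mathcal I$,
\[
\sum_{t\in\mathcal T}\Leb B_N(t,\ep,\rho)\le b^{\tau N}.
\]
\end{lemma}

\begin{proof}
We choose a small $\tau_1$, then a small $\ep$ together with the interval $\mathcal I$ of \eqref{one} and \eqref{two}, and then a large $k_0$. These do not depend on $\rho$. Given $\rho$, we choose a large $k\ge k_0$ and then a small $\eta<(\#D)^{-k}$.

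For given $t$ and $y$, select $w\in D^N$ with probability proportional to $\phi(b^N(y-\pi_tx_w))$. Put $y_i=b^i(y-\pi_tx_{w|i})$ and $P_i=p_{N-i,t,y_i}$. Splitting the sums according to prefixes, as in \eqref{srec}, shows that $(P_i)$ is a martingale in $\mathcal P$.

Given $w|i$ and $a\in D^k$, let $q_a$ be the conditional probability that the next block is $a$, and let $P_{i,a}$ be the resulting value of $P_{i+k}$. Let $a^*$ be the most likely block, with ties broken in a fixed way, and let $a_0$ be the block that actually occurs. Call $i\le N-k$ \emph{good} if:
\begin{enumerate}[(a)]
\item $\|P_i-1\|\ge\rho/2$;
\item $\|P_{i,a}-P_i\|\le\eta$ whenever $q_a\ge\eta/10$;
\item $q_{a_0}\ge\eta$;
\item $|\ell_1(x_{a_0}-x_{a^*})|\ge b^{-k_0}$.
\end{enumerate}
Call $(t,y,w)$ \emph{aligned} if all but $4\tau_1N$ of the indices $0\le i\le N$ are good. Put $C_0=\max_{\mathcal P}\|p-1\|$.

\emph{Step 1. If $y\in B_N(t,\ep,\rho)$, then $(t,y,w)$ is aligned with probability at least $\rho/(4C_0)$.}

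Stop the martingale when (a) first fails. Optional stopping shows that (a) holds for every $i$ with probability at least $\rho/(2C_0)$. Martingale increments are orthogonal, so $\sum_i\E\|P_{i+k}-P_i\|^2=O(k)$. Hence the expected number of failures of (b) is $O(k\eta^{-3})$. The expected number of failures of (c) is at most $\eta(\#D)^kN$. So for small $\eta$ and large $N$, with probability at least $1-\rho/(8C_0)$, each of (b) and (c) fails at most $\tau_1N$ times.

For (d) we count words. By \eqref{one}, the event $|y_N|>b^{3\ep N}$ has probability $O(b^{-\ep N})$. Outside it, $y_i=O(1)$ for $i\le(1-3\ep)N$. For $i+k_0$ in this range, \eqref{one} leaves at most $b^{(d-1+2\ep)k_0}$ choices for the $k_0$ letters after $w|i$. If (d) fails at $i$, then \eqref{two} leaves at most $b^{(d-1-\lambda+2\ep)k_0}$, where $\lambda=\min\{1,d-1\}$.

Suppose that (d) fails more than $\tau_1N$ times. Then some residue class modulo $k_0$ contains at least $(\tau_1-3\ep)N/k_0-O(1)$ failures in the above range. Cut the word into blocks along that class, and sum over the possible sets of failures. The number of such words is at most
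\[
O_{k_0}\big(2^{N/k_0}\,b^{(d-1-\lambda\tau_1+O(\ep))N}\big)\le b^{(d-1-2\ep)N}.
\]
As $\phi\le1$, their probability is at most $b^{-\ep N}$. This proves Step 1.

\emph{Step 2. For fixed $w\in D^N$ and $\zeta\in\R$, at most $b^{\tau N/2}$ values $t\in\mathcal T$ make $(t,\pi_tx_w+b^{-N}\zeta,w)$ aligned.}

Take $\delta$ from Lemma \ref{rigid}. Choose $\theta_0\in(0,1]$ with $\theta_0|\ell_1(x-x')|\le\delta$ for all $x,x'\in[0,1]^n$. Suppose that $i$ is good for both $t$ and $t'=t+\theta b^{i-N}$, where $\theta_0/b\le|\theta|\le\theta_0$. We mark the quantities belonging to $t'$ by a prime. Both $q_a$ and $P_{i,a}$ are obtained by normalizing
\[
\sum_v\phi\big(\zeta+z+b^N\pi_t(x_w-x_v)\big),
\]
where $v\in D^N$ runs over the words beginning with $(w|i)a$. Replacing $t$ by $t'$ moves each argument by at most $1$. More precisely, it moves it by $z_a+O(b^{-k})$, where $z_a=\theta\ell_1(x_{a_0}-x_a)$. Since $\log\phi$ is $1$-Lipschitz,
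\[
q'_a\ge e^{-2}q_a\ge q_a/10,\qquad\|P'_{i,a}-T_{z_a}P_{i,a}\|=O(b^{-k}).
\]
Thus (b) applies to the blocks $a_0$ and $a^*$ at both parameters. As $z_{a_0}=0$, the first block shows that $P'_i$ is close to $P_i$. The second shows that $P'_i$ is close to $T_{z_{a^*}}P_i$. By uniform continuity, the errors tend to zero as $k\to\infty$ and $\eta\to0$. But $\theta_0b^{-1-k_0}\le|z_{a^*}|\le\delta$ by (d). In view of (a), this contradicts Lemma \ref{rigid}.

Now consider the aligned parameters $t$ having a given set of good indices. If $i$ is good, a subset of diameter at most $\theta_0b^{i-N}$ in fact has diameter at most $\theta_0b^{i-N-1}$. If $i$ is not good, we cut such a subset into $b$ pieces of the smaller diameter. Letting $i$ decrease from $N$ to $0$, we find that these parameters include $O_\rho(b^{4\tau_1N})$ elements of $\mathcal T$. For small $\tau_1$ there are at most $b^{\tau N/4}$ possible sets of good indices, and Step 2 follows.

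Finally, combine the two steps using the substitution $y=\pi_tx_w+b^{-N}\zeta$:
\[
\frac{\rho}{4C_0}\,b^{(d-1-\ep)N}\sum_{t\in\mathcal T}\Leb B_N(t,\ep,\rho)\le\sum_{w\in D^N}b^{-N}\int\phi(\zeta)\,b^{\tau N/2}\,d\zeta.
\]
The right side is $O(b^{(d-1+\tau/2)N})$. Taking $\ep<\tau/2$ gives the lemma.
\end{proof}

\begin{proposition}\label{stable}
The functional $\pi_t$ is stable for all $t$ outside a set of Hausdorff dimension less than $1$.
\end{proposition}

\begin{proof}
Replace $b$ by a large power, which does not change $K$, and split off the last letter of each block. We may then assume that $D=D'+D''$ with unique representations, where $D'$ and $D''$ are digit sets of dimensions $d'>1$ and $0<d''<1$. With primes referring to $D'$,
\[
S_N(t,y)=\sum_{v\in(D'')^N}S'_N(t,y-\pi_tx_v).
\]
The profile $p_{N,t,y}$ is the corresponding weighted mean of profiles for $D'$. Apply Lemma \ref{fewbad} to $D'$ with $\tau=d''/4$. Choose $\ep<d''/20$ so that its conclusion holds with $3\ep$. Shrink $\mathcal I$ so that \eqref{one} holds with this $\ep$ for $D'$ and $D''$.

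Suppose that $y\in B_N(t,\ep,\rho)$. The terms whose profile is at least $\rho/2$ from $1$ carry a proportion at least $\rho/(2C_0)$ of the sum. The terms below $b^{(d'-1-2\ep)N}$ carry a proportion at most $b^{-\ep N}$. Every term is at most $Cb^{(d'-1+\ep)N}$. So for large $N$, at least $b^{(d''-3\ep)N}$ words $v$ satisfy $y-\pi_tx_v\in B'_N(t,2\ep,\rho/2)$.

By \eqref{one} for $D''$, an interval of length $b^{-N}$ contains $O(b^{\ep N})$ of these points, counted with multiplicity. By continuity of $T_z$, each has a neighbourhood of length $\gg_\rho b^{-N}$ inside $B'_N(t,3\ep,\rho/4)$. That set thus has measure at least $b^{(d''-1-5\ep)N}$. By Lemma \ref{fewbad}, the $t\in\mathcal I$ with $B_N(t,\ep,\rho)\ne\emptyset$ are covered by $O(b^{(1-d''/2)N})$ intervals of length $b^{-N}$.

Take the limsup set in $N$, and then countable unions over $\rho=1,1/2,\ldots$ and over the intervals $\mathcal I$. We conclude that every $t$ outside a set of dimension at most $1-d''/2$ has the following property for some $\ep>0$. Writing $h_N(y)=b^{-(d-1)N}S_N(t,y)$,
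\begin{equation}\label{flat}
\sup\{\|p_{N,t,y}-1\|:h_N(y)\ge b^{-\ep N}\}\to0\quad\text{as }N\to\infty.
\end{equation}
Fix such a $t$. We show that $\pi_t$ is stable.

Let $\lambda_{N,y}$ be the law of $b^N(y-\pi_tx_w)$, with $w$ selected as in Lemma \ref{fewbad}, regarded as a measure on $\R\cup\{\infty\}$. Then
\[
p_{N,t,y}(z)=\int\frac{\phi(\zeta+z)}{\phi(\zeta)}\,d\lambda_{N,y}(\zeta),
\]
and the integrand equals $1$ at $\infty$. Let $\phi\nu+(1-\chi)\delta_\infty$ be a weak limit along points satisfying $h_N(y)\ge b^{-\ep N}$. By \eqref{flat}, the Poisson integral of $\nu$ is constant at height $1$. By the semigroup property and analyticity it is constant on the upper half-plane, so $\nu$ is a multiple of Lebesgue measure. Thus the limit is $\chi\mathcal C+(1-\chi)\delta_\infty$, where $\mathcal C$ is the Cauchy law.

The function $\phi(b^k\zeta-a)/\phi(\zeta)$ has $\mathcal C$-integral $b^{-k}$, and equals $b^{-2k}$ at $\infty$. Hence, uniformly over these points $y$, there is $\chi=\chi(N,y)\in[0,1]$ such that $\lambda_{N,y}$ is within $o(1)$ of $\chi\mathcal C+(1-\chi)\delta_\infty$ and
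\[
h_{N+k}(y)/h_N(y)=\chi+(1-\chi)b^{-k}+o(1)\qquad(k=1,2).
\]
In terms of $r_N=h_{N+1}/h_N$, this gives
\begin{equation}\label{contract}
r_N\le1+o(1),\qquad1-r_{N+1}=\frac{1-r_N}{b\,r_N}+o(1).
\end{equation}

The integral of $h_N$ does not depend on $N$, and all but $O(b^{-N})$ of it comes from a fixed interval. Also $h_{N+1}\le Ch_N$. So the set $\{h_N\le b^{-\ep N}\}$ carries only $o(1)$ of the integral of $h_{N+1}$. Therefore some $y$ has $h_N(y)>b^{-\ep N}$ and $r_N(y)\ge1-o(1)$.

Fix $0<\ep_1\le1/4$ with $1-\ep_1\ge b^{-\ep}$. For a large $N_0$, the inequalities
\[
h_N>b^{-\ep N},\qquad|1-r_N|<\ep_1
\]
then hold for $N=N_0$ on some bounded open interval $J$. Whenever they hold, \eqref{contract} gives $|1-r_{N+1}|\le\frac23|1-r_N|+o(1)$. By induction they hold on $J$ for all $N\ge N_0$, and $r_N\to1$ uniformly on $J$. Consequently $h_N=b^{o(N)}$ and $\lambda_{N,y}\to\mathcal C$, uniformly on $J$.

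Fix a compact interval $J'\subset J$ of positive length, and $0<s<d-1$. For some large $N$, every $y\in J$ has at least $b^{sN}$ words $w\in D^N$ with $b^N(y-\pi_tx_w)\in J'$. Let $f-\pi_t$ be $\delta$-Lipschitz, and let $y=r-f(0)\in J$. If $\delta b^N$ is small, these words satisfy $b^N(r-f(x_w))\in J$. So the function $x\mapsto b^Nf(x_w+b^{-N}x)$ and the level $b^Nr$ satisfy the same assumptions as $f$ and $r$. Iteration produces a compact subset of $K\cap f^{-1}(r)$, of dimension at least $s$ by the mass distribution principle.
\end{proof}

\begin{proposition}\label{hyper}
If $M$ is a non-degenerate hypersurface and $d>1$, then $\dim_H(M\cap K^*)\ge d-1$.
\end{proposition}

\begin{proof}
Where the Gauss map of a hypersurface has constant rank less than $n-1$, its fibres are open pieces of affine subspaces \cite{HN}. By \eqref{nd}, $M$ contains no segment. So its Gauss map has full rank somewhere, and its tangent hyperplanes fill an open set. Choose a generic pair $\ell_0,\ell_1$ with $\ker\ell_0$ in this set. Proposition \ref{stable} gives a stable functional $\pi$, injective on $\Z^n$, with $\ker\pi=T_{x_0}M$ for some $x_0\in M$. Near $x_0$, write $M=\{f=0\}$ with $Df(x_0)=\pi$.

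Fix $0<s<d-1$, with the corresponding $\delta$ and $J$. Since $\pi(\Z^n)$ is dense, there is a finite set of integer vectors with the following property: for every large $u$, one of them, say $z$, makes $x=b^{-u}(\lfloor b^ux_0\rfloor+z)$ satisfy $-b^uf(x)\in J$. For large $u$, stability applies to $v\mapsto b^uf(x+b^{-u}v)$ at level $0$. Hence $\dim_H(M\cap(x+b^{-u}K))\ge s$, and $x+b^{-u}K\subset K^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $K^*\subset K^\ep$, Proposition \ref{upper} gives (i). Together with Propositions \ref{hyper} and \ref{lower}, it gives (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{interval}]
In (i), replace $K$ by $K\times K$ and put $f(x)=x_1x_2$. In (ii), put $f(x)=|x-p|^2$. It suffices to show that $f(K')$ contains an interval for every cylinder $K'=x_w+b^{-l}K$ with $w\in D^l$. Let $\pi_tx=tx_1+x_2$, and let $\mathcal E$ be the exceptional set in Proposition \ref{stable}.

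In both cases the level sets of $g=\partial_1f/\partial_2f$ are lines through a fixed point. As $d>1$, countably many lines cannot cover $K'$. So at some point of $K'$ we have $\partial_2f\ne0$, and the kernel of $Dg$ is a line of irrational slope.

Fix $\ep>0$ with $1-\ep>\dim_H\mathcal E$. Take a small cylinder $K''\subset K'$ containing this point, and let $\mu$ be its natural measure. By Proposition \ref{slice} and Lemma \ref{perturb}, the preimage under $g$ of an interval of length $b^{-N}$ has $\mu$-measure $O(b^{-(1-\ep)N})$. Thus $\dim_Hg(K'')\ge1-\ep$, and there is $x^*\in K''$ with $t=g(x^*)\notin\mathcal E$.

Let $x_v+b^{-u}K\subset K''$ be a cylinder containing $x^*$. The derivative of
\[
x\mapsto b^uf(x_v+b^{-u}x)/\partial_2f(x^*)
\]
tends to $\pi_t$ uniformly on $[0,1]^2$ as $u\to\infty$. Since $\pi_t$ is stable, for large $u$ this function takes every value in some interval on $K$. Hence $f(K')$ contains an interval.
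\end{proof}

\section{Some questions}\label{sec:q}

In codimension at least two we have proved the lower bound only for $K^\ep$. The counting in Section \ref{sec:hyp} does not suffice for space curves, which have too few tangent directions.

\begin{question}
Is $\dim_H(M\cap K^*)=\max\{0,d-c\}$ for every non-degenerate analytic manifold $M$?
\end{question}

Theorem \ref{main} (ii) lets us choose the point of $M$ near which the intersection is built. It does not decide whether a given curve meets $K$ itself.

\begin{question}
If $M$ is a non-degenerate analytic plane curve, must $\dim_H(M\cap K)$ equal either $0$ or $d-1$?
\end{question}

\begin{question}
For which non-degenerate $M$ does the bound in Theorem \ref{main} (i) hold for the upper box dimension of compact subsets of $M\cap K$?
\end{question}

\end{document}
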